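# Exact N = 1 Extensions of the Pion Effective Action and of the Skyrme Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We map every chirally invariant pion action that is polynomial in first derivatives, with its Wess-Zumino-Novikov-Witten term, to an off-shell 4D, N = 1 action with one chiral superfield per pion. Every solution of the pion theory solves the supersymmetric theory. Where the auxiliary field equation is nondegenerate, a finite local change of variables makes it algebraic, with all fermions retained. We also obtain a supersymmetric Skyrme model that has a kinetic term and whose entire bosonic sector is quadratic in time derivatives.

## I. Introduction

Gates, Grisaru, Knutt-Wehlau, Roček and Soloviev [1] supersymmetrized the massless Gasser-Leutwyler action [2], the Wess-Zumino-Novikov-Witten (WZNW) term [3] and the higher terms built from first derivatives. Their chiral-nonminimal (CNM) models keep the auxiliary fields algebraic by pairing each chiral superfield with a complex linear one. The pion action is recovered by setting the other fields to zero in the Lagrangian. The field equations of those fields are not imposed.

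With chiral superfields alone there have been two difficulties. The first concerns the auxiliary field $F$. Nemeschansky and Rohm [4] wrote a WZNW term in terms of an unspecified $(2,1)$-form, and an explicit action containing further superfield structures was derived from the anomaly in [5]. Nitta [6] showed that derivatives of $F$ can be integrated out of the bosonic part of the action of [4]. He also found that a coupling $\bar\psi\psi\bar F\partial F$ survives whenever there is an anomaly, and concluded that $F$ cannot be eliminated. The four-spinor terms of [7], applied to chiral Lagrangians in [8], also couple $\partial F$ to fermions. Such couplings have been treated by series in the fermions [9] or in an inverse cutoff [10].

The second difficulty concerns the Skyrme model. The $CP^1$ extension of [11] contains four time derivatives. The construction of [12] divides by field gradients and imposes a unitarity constraint which, as noted in [9], is not supersymmetric. Gudnason, Nitta and Sasaki [9] obtained the Skyrme term on $SU(2)\subset SL(2,\mathbb C)$, but on a branch where the kinetic term cancels, and four time derivatives remain away from $SU(2)$.

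Here we use $N^2-1$ chiral superfields, half the field content of [1], and establish the following.

(a) Every pion action of the above type has a supersymmetric, $SU(N)_L\otimes SU(N)_R$ invariant extension of which it is a consistent truncation.

(b) For the Skyrme model, with or without sextic and WZNW terms, there is such an extension whose whole bosonic sector is quadratic in time derivatives. Its energy is positive and obeys the Faddeev bound, provided that one quartic coupling is nonzero when the WZNW term is present. A free coupling can be chosen so that a given Skyrmion acquires no new unstable mode.

(c) In all these models a local invertible redefinition with finitely many terms decouples $F$ from the fermions and leaves it undifferentiated. This holds on an explicit open set of configurations. For the positive energy models of (b), that set contains every static configuration.

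We build on the superspace terms of [4] and [7], on the homotopy used in [5], and on the suggestion in [6] that the non-anomalous part of the term of [4] could be useful for Skyrmions.

## II. The Pion Actions

Let $W\in SU(N)$, $a=W^{-1}dW$ and $\langle u,v\rangle={\rm Tr}(uv^\dagger)$. We use signature $(-+++)$ and $\epsilon^{0123}=1$. The actions to be extended are

$$
S_\pi=\int d^4x\,\big[-c_0\langle a_m,a^m\rangle+P(a)\big]-\frac{iN_c}{240\pi^2}\int_5{\rm Tr}\,a^5 .\tag{1}
$$

Here $c_0=f_\pi^2/4$, and $P$ is any real polynomial in the $a_m$, with no terms of degree below four, that is invariant under proper Lorentz transformations and under conjugation. For $N=2$ we set $N_c=0$. This class contains eqs. (13) and (40) of [1] to any order.

The Skyrme family is the special case

$$
\begin{aligned}
P={}&-c_1\langle[a_m,a_n],[a^m,a^n]\rangle-c_2\big(\langle a_m,a^m\rangle^2-\langle a_m,a_n\rangle\langle a^m,a^n\rangle\big)+c_3J^sJ_s ,\\
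J^s={}&\epsilon^{mnrs}\,{\rm Tr}(a_ma_na_r),\qquad c_1,c_2,c_3\ge0 .
\end{aligned}\tag{2}
$$

The original Skyrme model has $c_2=c_3=N_c=0$.

We call (1) a *consistent truncation* of a larger action if that action reduces to (1) when the extra fields vanish, and its first variation in the extra fields is then zero. Every solution of (1) is in that case a solution of the larger theory.

Reduction of the Lagrangian alone is a much weaker requirement. In [1] the pion sector is $\Sigma|=-\tan\gamma_S\,\Phi|$ with $\sin2\gamma_S\neq0$. An axial transformation moves $\Phi=\Sigma=0$ to a point with $\Phi\ne0$ and $\Sigma=0$, so this sector is not preserved by the chiral symmetry.

## III. Four-Derivative Terms on the Complexified Group

We keep all spinor indices down, sum over repeated ones, and take $\varepsilon_{12}=1$, $\sigma^m=(1,\vec\sigma)$ and $\tilde\sigma^m=(1,-\vec\sigma)$. Our conventions are

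$$
\{D_\alpha,\bar D_{\dot\alpha}\}=p_{\alpha\dot\alpha}\equiv i\sigma^m_{\alpha\dot\alpha}\partial_m,\quad D^2=D_1D_2,\quad \bar D^2=\bar D_2\bar D_1,\quad \int d^4\theta\,X=D^2\bar D^2X| .\tag{3}
$$

Conjugation reverses products, and $(D_\alpha X)^*=(-1)^{|X|}\bar D_{\dot\alpha}X^*$. We often use $\varepsilon_{\alpha\beta}\varepsilon_{\dot\alpha\dot\beta}\sigma^m_{\alpha\dot\alpha}\sigma^n_{\beta\dot\beta}=-2\eta^{mn}$.

Let $U$ be a chiral superfield in $SL(N,\mathbb C)$, with local holomorphic coordinates $\Phi^i$. The forms $L=U^{-1}dU$ and $R=dU\,U^{-1}$ are holomorphic. We write $L_\alpha$, $L_m$ and $L_{\alpha\dot\alpha}$ for $L$ evaluated on $D_\alpha$, $\partial_m$ and $p_{\alpha\dot\alpha}$. The component fields

$$
\varphi=U|,\qquad \psi_\alpha=L_\alpha|,\qquad F=\tfrac12\varepsilon_{\alpha\beta}D_\alpha L_\beta|\tag{4}
$$

are globally defined, and $\psi$ and $F$ transform linearly under the chiral group. We identify holomorphic tangent vectors with traceless matrices by means of $L$.

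For the Kähler potential we take

$$
k=\tfrac12{\rm Tr}(h+h^{-1}),\qquad h=U^\dagger U,\qquad g(u,\bar u)=\tfrac12\sum_{i,j}(h_i+h_j^{-1})|u_{ij}|^2 ,\tag{5}
$$

where the metric is written in an eigenbasis of $h$. The bosonic part of $\int d^4\theta\,k$ is $g(F,\bar F)-g(\partial_m\varphi,\partial^m\bar\varphi)$. On $SU(N)$ the metric is $\langle\,,\rangle$.

The pions and their scalar partners are separated by

$$
\varphi=We^Y,\qquad Y=Y^\dagger,\qquad {\rm Tr}\,Y=0 .\tag{6}
$$

The involution $\tau:\varphi\to(\varphi^\dagger)^{-1}$ sends $Y\to-Y$, $L\to-L^\dagger$ and $R\to-R^\dagger$. It preserves $k$, which is the reason for including $h^{-1}$.

All our actions are even in the fermions, and their bosonic parts will have no term linear in $F$. *A truncation is therefore consistent as soon as the action at $\psi=F=0$ has no term linear in $Y$.* This is automatic for $\tau$-invariant terms.

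### The local term

For a $(2,1)$-form $\beta$, the term of [4] is

$$
{\cal L}_\beta=\tfrac12\int d^4\theta\,\big({\cal N}[\beta]+{\rm c.c.}\big),\qquad
{\cal N}[\beta]=\varepsilon_{\alpha\beta}\varepsilon_{\dot\alpha\dot\beta}\,\beta(D_\alpha\Phi,\,p_{\beta\dot\alpha}\Phi,\,\bar D_{\dot\beta}\bar\Phi).\tag{7}
$$

Here $\beta(u,v,\bar w)=\beta_{ij\bar k}u^iv^j\bar w^k$, with the factors in the order shown. Using the Dolbeault operators of the target, define

$$
\kappa=\bar\partial\beta,\qquad \chi=\kappa+\bar\kappa,\qquad H=2i(\bar\partial-\partial)\chi=-2i\,d(\kappa-\bar\kappa).\tag{8}
$$

The $(2,2)$-form $\chi$ is real and satisfies $\partial\bar\partial\chi=0$. We now show that the field equations of (7), fermions included, depend only on $\chi$.

The statements needed are real-linear in $\beta$ and involve finitely many of its derivatives at a point. It is therefore enough to check them for $\beta=\Omega\wedge\bar B$, where $\Omega$ is a holomorphic 2-form and $B$ is a holomorphic 1-form. Then $\kappa=\Omega\wedge d\bar B$.

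Put $\Psi_\alpha=D_\alpha\Phi$ and ${\cal F}=D^2\Phi$. We have ${\cal N}=\varepsilon_{\dot\alpha\dot\beta}T_{\dot\alpha}\bar B_{\dot\beta}$, where

$$
T_{\dot\alpha}=\varepsilon_{\alpha\beta}\,\Omega(\Psi_\alpha,p_{\beta\dot\alpha}\Phi),\qquad \bar B_{\dot\beta}=\bar B_k\bar\Psi^k_{\dot\beta}.
$$

The superfield $\bar D_{\dot\gamma}T_{\dot\alpha}=\varepsilon_{\alpha\beta}\Omega(p_{\alpha\dot\gamma}\Phi,p_{\beta\dot\alpha}\Phi)$ is chiral and symmetric in its indices. The symmetric part of $\bar D_{\dot\delta}\bar B_{\dot\beta}$ is $\frac12d\bar B(\bar\Psi_{\dot\delta},\bar\Psi_{\dot\beta})$, and

$$
\bar D^2\bar B_{\dot\beta}=d\bar B(\bar{\cal F},\bar\Psi_{\dot\beta})+\bar B_{k,lm}\bar\Psi^m_2\bar\Psi^l_1\bar\Psi^k_{\dot\beta}.
$$

In the last term $\bar\Psi^k_{\dot\beta}$ shares its spinor index with one of the other factors. Thus $k$ is antisymmetrized with $l$ or with $m$, and only $d\bar B$ occurs. It follows that

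$$
\bar D^2{\cal N}=\varepsilon_{\alpha\beta}\varepsilon_{\dot\alpha\dot\beta}\Big[\kappa(\Psi_\alpha,p_{\beta\dot\alpha}\Phi,\bar{\cal F},\bar\Psi_{\dot\beta})+\tfrac12\varepsilon_{\dot\gamma\dot\delta}\,\kappa(p_{\alpha\dot\gamma}\Phi,p_{\beta\dot\alpha}\Phi,\bar\Psi_{\dot\delta},\bar\Psi_{\dot\beta})\Big]+O(\Psi\bar\Psi^3),\tag{9}
$$

where the omitted term also contains $\beta$ only through $\kappa$.

In the bosonic part of $D^2$ applied to (9), one $D$ acts on each spinor. The first term gives $2\kappa(F,\partial_m\varphi,\bar F,\partial^m\bar\varphi)$. The second gives $\kappa(\partial_m\varphi,\partial_n\varphi,\partial_r\bar\varphi,\partial_s\bar\varphi)$ multiplied by

$$
-\tfrac12{\rm tr}(\tilde\sigma^m\sigma^n\tilde\sigma^s\sigma^r)=-\eta^{mn}\eta^{rs}+\eta^{ms}\eta^{nr}-\eta^{mr}\eta^{ns}-i\epsilon^{mnrs}.\tag{10}
$$

The bosonic action is therefore

$$
\int d^4x\,\big[\chi(F,\partial_m\varphi,\bar F,\partial^m\bar\varphi)-\chi(\partial_m\varphi,\partial_n\varphi,\partial^m\bar\varphi,\partial^n\bar\varphi)\big]-2i\int\varphi^*(\kappa-\bar\kappa).\tag{11}
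$$

The part with $F=0$ was found in [4]. The last term is a WZNW term with 5-form $H$.

To vary the action we use two identities, where $\simeq$ means equality up to total derivatives. For a holomorphic function $\zeta$ and holomorphic 1-forms $A$ and $B$,

$$
{\cal N}[\Omega\wedge d\bar\zeta]\simeq0,\qquad {\cal N}[dA\wedge\bar B]\simeq{\cal N}[dB\wedge\bar A]^* .\tag{12}
$$

The first follows from the symmetry of $\bar D_{\dot\gamma}T_{\dot\alpha}$. For the second, insert $T_{\dot\alpha}=\varepsilon_{\alpha\beta}(D_\alpha A_{\beta\dot\alpha}-p_{\beta\dot\alpha}A_\alpha)$ and integrate $D_\alpha$ by parts:

$$
{\cal N}[dA\wedge\bar B]\simeq2A_m\bar B^m+\varepsilon_{\alpha\beta}\varepsilon_{\dot\alpha\dot\beta}(p_{\alpha\dot\alpha}A_\beta)\bar B_{\dot\beta}.
$$

Conjugating this and integrating $p$ by parts interchanges $A$ and $B$.

Now vary $\delta\Phi=V$ at fixed $\bar\Phi$. Since $V$ is chiral, it may be treated as an additional holomorphic coordinate in (12). Cartan's formula gives $\delta\Omega=d\iota_V\Omega+\iota_Vd\Omega$, and likewise for $B$. Hence

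$$
\delta{\cal N}\simeq{\cal N}[dB\wedge\overline{\iota_V\Omega}]^*+{\cal N}[\iota_V\partial\beta],\qquad
\delta{\cal N}^*\simeq{\cal N}[\Omega\wedge\overline{\iota_VdB}]^* .
$$

As $\chi=\Omega\wedge d\bar B+dB\wedge\bar\Omega$, the sum is

$$
\delta({\cal N}+{\cal N}^*)\simeq{\cal N}[\iota_{\bar V}\chi]^*+{\cal N}[\iota_V\partial\beta].\tag{13}
$$

By (9), $\bar D^2$ of the last term involves only $\bar\partial(\iota_V\partial\beta)=\iota_V\partial\chi$. This proves that the field equations depend only on $\chi$.

### The global term

Let $\chi$ be any real $(2,2)$-form with $\partial\bar\partial\chi=0$. On a coordinate ball, a $\partial\bar\partial$-closed form of type $(p,q)$ with $p,q\ge1$ is the sum of a $\partial$-exact and a $\bar\partial$-exact form [13]. Taking the real part of this decomposition gives a local $\beta$ that satisfies (8).

Let $z=(\psi,\bar\psi,F,\bar F)$, and let ${\cal L}_d$ be the part of ${\cal L}_\beta$ of degree $d$ in $z$. For $d\ge1$, Euler's identity gives

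$$
{\cal L}_d\simeq{\cal L}'_d\equiv\frac1d\,z\cdot\frac{\delta{\cal L}_d}{\delta z}.
$$

By (13), each ${\cal L}'_d$ is independent of the choice of $\beta$, and so is globally defined. We set

$$
S_\chi=\int d^4x\Big[\sum_{d\ge1}{\cal L}'_d-\chi(\partial_m\varphi,\partial_n\varphi,\partial^m\bar\varphi,\partial^n\bar\varphi)\Big]+\int_5H .\tag{14}
$$

In each chart this action has the field equations of (7) and the bosonic part (11). It is chirally invariant when $\chi$ is.

It is also supersymmetric. Its variation is the integral of a globally defined density that is odd in $\psi,\bar\psi$. In each chart this density is a total derivative, so its variational derivatives vanish everywhere. Euler's identity in $\psi,\bar\psi$ then expresses it as a global total derivative.

Thus *every invariant real $(2,2)$-form with $\partial\bar\partial\chi=0$ defines an invariant supersymmetric action, with Skyrme tensor $\chi$ and WZNW form $2i(\bar\partial-\partial)\chi$.* The hermitian form and the torsion of a two-dimensional $(2,0)$ $\sigma$-model are related in the same way [14].

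## IV. The 4D, N = 1 WZNW Term

We need a form $\chi$ whose $H$ restricts to the 5-form in (1) and which produces no source for $Y$. We start from the Bott-Chern form [15] of the path $h_t=1+tZ$, where $Z=U^\dagger U-1$. This is the path used in [5]. Define

$$
\chi_0=\int_0^1dt\,{\rm Tr}(h_t^{-1}Z\,\Theta_t\wedge\Theta_t),\qquad \Theta_t=\bar\partial(h_t^{-1}\partial h_t).\tag{15}
$$

This form is smooth and chirally invariant. It is real because $\Theta_t^\dagger=-h_t\Theta_th_t^{-1}$.

Let $\nabla=\partial+[h_t^{-1}\partial h_t,\cdot\,]$. Then $\dot\Theta_t=\bar\partial\nabla(h_t^{-1}Z)$ and $\bar\partial\Theta_t=\nabla\Theta_t=0$, so

$$
3\,\bar\partial\partial\chi_0={\rm Tr}\,\Theta_1^3-{\rm Tr}\,\Theta_0^3=0.\tag{16}
$$

The last equality holds because $\Theta_0=0$ and $\Theta_1=\bar\partial L=0$.

In the rest of this section we write $K=L^\dagger$ and omit wedge signs. Near $SU(N)$ we have $\partial Z=L+O(Z)$, $\bar\partial Z=K+O(Z)$ and $\Theta_t=t(1-t)KL+O(Z)$. Therefore

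$$
\chi_0=\tfrac1{30}{\rm Tr}(ZKLKL)+O(Z^2).
$$

Inserted in (11), this gives a term linear in $Y$. We remove it by choosing

$$
\chi_W=\frac{N_c}{32\pi^2}\big(\chi_0+\bar\partial b+\partial\bar b\big),\qquad b=-\frac1{180}{\rm Tr}\big(2ZLZKL+Z^2LLK\big).\tag{17}
$$

This form is still real, invariant and $\partial\bar\partial$-closed. To first order in $Z$,

$$
\bar\partial b=-\tfrac1{180}{\rm Tr}\,Z(2KLKL-2LKKL-LLKK+KLLK).
$$

Conjugation interchanges the terms with $LKKL$ and $KLLK$ and fixes the other two. Hence

$$
\chi_W=\frac{N_c}{32\pi^2}\cdot\frac1{180}\,{\rm Tr}\,Z\big(2KLKL+2LLKK+LKKL+KLLK\big)+O(Z^2).\tag{18}
$$

Consider first the Skyrme-type term of (11). To first order in $Y$ we may put $L_m=a_m$ and $K_m=-a_m$. Let $Q_1=a_ma^ma_na^n$, $Q_2=a_ma_na^ma^n$ and $Q_3=a_ma_na^na^m$. Evaluated on $(\partial_m\varphi,\partial_n\varphi,\partial^m\bar\varphi,\partial^n\bar\varphi)$, the four products give

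$$
KLKL\to2(Q_3-Q_1),\qquad LLKK\to2(Q_2-Q_3),\qquad LKKL,\ KLLK\to2(Q_1-Q_2).\tag{19}
$$

These cancel in the combination (18).

Next consider $H$ at points of $SU(N)$. There $L=a+s$ and $K=-a+s$, with $s=dY$. The operator $\bar\partial-\partial$ replaces $Z$ in (18) by $K-L=-2a$. Selecting $s$ from one of the factors $L$ gives a multiple of ${\rm Tr}(sa^4)$, and selecting it from one of the factors $K$ gives the opposite multiple. Each product has two factors of each kind, so the terms linear in $s$ cancel. The coefficients in the bracket of (18) add up to 6, and we find

$$
H=-\frac{iN_c}{240\pi^2}{\rm Tr}\,a^5+O(s^2).\tag{20}
$$

The first variation of $\int_5H$ in the direction of $Y$ is the integral of the pullback of $\iota_YH$. By (20) it vanishes on every unitary configuration.

*The action $S_{\chi_W}$ thus reduces to the WZNW term of (1) and has no term linear in $Y$.* Since $H$ is closed and $SL(N,\mathbb C)$ retracts onto $SU(N)$, its periods are those of the 5-form in (1). The quantization of $N_c$ is unchanged.

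## V. The Map for a General Pion Action

Expand $L=L^At_A$ in an antihermitian basis, and define

$$
X^{AB}=\tfrac12\varepsilon_{\alpha\beta}L^A_\alpha L^B_\beta,\qquad
\sigma^s_{\alpha\dot\alpha}X_s^{ABC}=\varepsilon_{\beta\gamma}L^{[A}_\alpha L^B_\beta L^{C]}_{\gamma\dot\alpha}.\tag{21}
$$

We have $\bar D_{\dot\alpha}L_\alpha=L_{\alpha\dot\alpha}$, which is chiral. Using $\varepsilon\,\sigma^{nT}\varepsilon=-\tilde\sigma^n$ and $\sigma^{[m}\tilde\sigma^n\sigma^{r]}=-i\epsilon^{mnrs}\sigma_s$, we obtain

$$
\bar D^2X^{AB}=L^A_mL^{Bm},\qquad \bar D^2X^{s\,ABC}=\epsilon^{mnrs}L^A_mL^B_nL^C_r .\tag{22}
$$

We denote the superfields (21) collectively by $X^I$, and the polynomials (22) by $x^I(L)$.

By the first fundamental theorem of invariant theory [16], $P$ is a sum of products of inner products of the vectors $a^A$, with at most one $4\times4$ determinant in each product. The determinant terms of degree four would define an invariant 4-form on $su(N)$. There is no such form, because the invariant forms are generated in degrees $3,5,\dots,2N-1$.

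Each product therefore contains two inner products, or an inner product and a determinant. A determinant is $x^{s\,ABC}a^D_s$, so

$$
P(a)=T_{IJ}(a)\,x^I(a)\,x^J(a)
$$

with $T$ real, polynomial and Lorentz covariant. We symmetrize $T$ in $I,J$ and average it over $SU(N)$. The extension of (1) is then

$$
S=\int d^4x\,d^4\theta\,\Big[c_0k+T_{IJ}\big(\tfrac12(L-L^\dagger)\big)X^I\bar X^J\Big]+S_{\chi_W},\tag{23}
$$

where the argument of $T$ is built from the vector components $L_m$.

The second term contains four spinors, so in its bosonic part each spinor derivative acts on one of them. This produces no derivative of $F$, and $F$ and $\bar F$ occur in equal numbers. At $F=0$ the result is $T_{IJ}\,x^I(L)\,\overline{x^J(L)}$, which equals $P(a)$ when $Y=0$. It is $\tau$-invariant, since $\tau$ conjugates the components $L^A_m$ and $T$ is symmetric.

Together with section IV, this proves (a): *the pion action (1) is a consistent truncation of the supersymmetric action (23).*

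The number of chiral superfields cannot be reduced. An invariant Kähler form pulls back to a bi-invariant 2-form on the pion manifold $SU(N)$, and such a form is zero. The complex dimension of the target is therefore at least $N^2-1$.

## VI. The Supersymmetric Skyrme Model

Applied to (2), the map (23) would give the scalar partners four time derivatives. We use the forms of section III instead. For a real function $q$, put

$$
\chi_1=\tfrac12{\rm Tr}(dL\wedge dL^\dagger+dR\wedge dR^\dagger),\qquad \chi[q]=-\tfrac12\,\partial\bar\partial q\wedge\partial\bar\partial q .\tag{24}
$$

Both forms are closed, so $H=0$. They have the global potentials $\beta=\frac14{\rm Tr}(dL\wedge L^\dagger+dR\wedge R^\dagger)$ and $\beta=\frac14\partial q\wedge\partial\bar\partial q$. In particular, the Skyrme term is the superspace integral

$$
\tfrac18\int d^4x\,d^4\theta\;\varepsilon_{\alpha\beta}\varepsilon_{\dot\alpha\dot\beta}\,{\rm Tr}\Big([R_\alpha,R_{\beta\dot\alpha}]R^\dagger_{\dot\beta}-[L_\alpha,L_{\beta\dot\alpha}]L^\dagger_{\dot\beta}\Big)+{\rm c.c.}\tag{25}
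$$

By the Maurer-Cartan equations,

$$
\chi_1(u,v,\bar u,\bar v)=\tfrac12\sum_{i,j}(1+h_i/h_j)\,\big|[u,v]_{ij}\big|^2 .\tag{26}
$$

Likewise $\chi[q](u,v,\bar u,\bar v)$ is the Gram determinant of $u,v$ in the hermitian form $q_{i\bar j}$.

For the sextic term, let $\omega_{ABC}={\rm Tr}(t_{[A}t_Bt_{C]})$ and $X^s=\omega_{ABC}X^{s\,ABC}$. Then $\bar D^2X^s$ is the current $J^s$ of (2), now built from $L$. The full action is

$$
\begin{aligned}
S&=\int d^4x\,d^4\theta\,\big[c_0k+\lambda(k-N)^2+c_3X^s\bar X_s\big]+S_\chi,\\
\chi&=c_1\chi_1+c_2\chi[k]+\chi[\rho(k)]+\chi_W .
\end{aligned}\tag{27}
$$

Here $\lambda\ge0$, and $\rho$ is a smooth, convex, nondecreasing function that vanishes near the minimum $k=N$. Neither affects the pion sector.

It remains to find the $F$-dependence of the sextic term. The bosonic part of $D^2X^s$ vanishes, because $\omega(F,F,\cdot)=0$. Put $w_{mn}=\omega(F,L_m,L_n)$ and $w_{\gamma\dot\gamma,\alpha\dot\alpha}=\sigma^m_{\gamma\dot\gamma}\sigma^n_{\alpha\dot\alpha}w_{mn}$. From (21), the bosonic part of $D_\gamma\bar D_{\dot\gamma}X_s$ is $\sigma^m_{\gamma\dot\gamma}v_{ms}$, where

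$$
v_{\gamma\dot\gamma,\alpha\dot\alpha}=w_{\gamma\dot\gamma,\alpha\dot\alpha}-2w_{\alpha\dot\gamma,\gamma\dot\alpha}.
$$

This multiplies the two duality components of $w$ by $-1$ and $3$. Conjugation interchanges the two dualities, so the mixed term in $D^2\bar D^2(X^s\bar X_s)$ is $-2v_{ms}\bar v^{ms}=6w_{mn}\bar w^{mn}$.

Let $G$ be the metric of $c_0k+\lambda(k-N)^2$, so that $G\ge c_0g$. Apart from $\int_5H$, the complete bosonic Lagrangian is

$$
\begin{aligned}
{\cal L}_B&=-G(\partial_m\varphi,\partial^m\bar\varphi)-\chi(\partial_m\varphi,\partial_n\varphi,\partial^m\bar\varphi,\partial^n\bar\varphi)+c_3J^s\bar J_s+M(F,\bar F),\\
M(F,\bar F)&=G(F,\bar F)+\chi(F,\partial_m\varphi,\bar F,\partial^m\bar\varphi)+6c_3w_{mn}\bar w^{mn}.
\end{aligned}\tag{28}
$$

By antisymmetry, *this is at most quadratic in time derivatives on all of $SL(N,\mathbb C)$.* At $Y=F=0$ the action reduces to (1) and (2). At $F=0$ every term is $\tau$-invariant except those coming from $\chi_W$, which were treated in section IV. The truncation is therefore consistent.

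### Positivity and the topological bound

We choose $\rho$ so that $\chi\ge c_1\chi_1$ on all arguments $(u,v,\bar u,\bar v)$. If $N_c=0$, we may take $\rho=0$.

If $N_c\ne0$, assume $c_2>0$. Let $\mu(r)$ be the maximum of $|\chi_W|/\chi[k]$ over all complex tangent 2-planes at points with $k\le r$. This set is compact, so $\mu(r)$ is finite. Since $\chi_W$ vanishes on $SU(N)$, we have $\mu(r)\to0$ as $r\to N$.

Pick $\delta>0$ with $\mu(N+2\delta)\le c_2$. Choose $\rho$ to vanish for $r\le N+\delta$ and to satisfy $\rho'(r)^2\ge\mu(r)$ for $r\ge N+2\delta$. Convexity gives $(\rho(k))_{i\bar j}\ge\rho'(k)\,g_{i\bar j}$, and hence $\chi[\rho(k)]\ge\rho'(k)^2\chi[k]$. Thus $c_2\chi[k]$ dominates $\chi_W$ for $k\le N+2\delta$, and $\chi[\rho(k)]$ dominates it elsewhere.

The WZNW term is linear in velocities and does not contribute to the energy. At $F=0$ the energy density is

$$
{\cal E}=\sum_mG(\partial_m\varphi,\partial_m\bar\varphi)+\sum_{m,n}\chi(\partial_m\varphi,\partial_n\varphi,\partial_m\bar\varphi,\partial_n\bar\varphi)+c_3\sum_s|J^s|^2 ,\tag{29}
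$$

with all sums Euclidean. Every term is nonnegative, and the quadratic form in the velocities is at least $G$. The Legendre transform therefore exists everywhere, and the bosonic Hamiltonian is nonnegative.

Let $\hat u=h^{1/4}uh^{-1/4}$. The arithmetic-geometric mean inequality, applied to (5) and (26), gives

$$
g(u,\bar u)\ge\|\hat u\|^2,\qquad \chi_1(u,v,\bar u,\bar v)\ge\|[\hat u,\hat v]\|^2 .
$$

With spatial indices, put $\hat C_i=\frac12\epsilon_{ijl}[\hat L_j,\hat L_l]$. Then $|J^0|=|\sum_i{\rm Tr}\,\hat L_i\hat C_i|$, and so

$$
{\cal E}\ge\sum_i\big(c_0\|\hat L_i\|^2+2c_1\|\hat C_i\|^2\big)\ge2\sqrt{2c_0c_1}\,|J^0| .
$$

The form ${\rm Tr}\,L^3$ is closed on $SL(N,\mathbb C)$. For fields that extend to the compactified space $S^3$, it follows that $|\int d^3x\,J^0|=24\pi^2|n_B|$, where $n_B$ is the baryon number of $W$. Hence

$$
E\ge48\pi^2\sqrt{2c_0c_1}\,|n_B| .\tag{30}
$$

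This is Faddeev's bound [17], with the same constant, for arbitrary values of the scalar partners.

### Stability

Let $W$ be a smooth static solution with $|a|,|\nabla a|\le\Lambda$. The static energy has no term linear in $Y$ for any unitary configuration. Its Hessian at $W$ therefore splits into the Hessian of the pion theory and a quadratic form $E_2[Y]$. We estimate $E_2$ for compactly supported $Y$, using $L_i=a_i+\partial_iY+[a_i,Y]+\dots$.

Consider first the terms with two factors $\partial Y$. The kinetic term gives $c_0|\nabla Y|^2$. At $Y=0$ the quartic and sextic terms are nonnegative hermitian forms in $L\wedge L$ and $L\wedge L\wedge L$. Each gives a nonnegative square and a cross term $e^{ij}_{AB}(a)\,\partial_iY^A\partial_jY^B$, where $e$ is antisymmetric in $i,j$ and at least quadratic in $a$. After an integration by parts, the cross term is bounded by a constant times $|a||Y||\nabla Y|$.

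Apart from the $\lambda$ term, the remaining terms are bounded by constants times $|a||Y||\nabla Y|$ or $|a|^2|Y|^2$, because each contains at least two derivatives. Finally, $k-N=2|Y|^2+\dots$, and the metric of $(k-N)^2$ is at least $2(k-N)g$. Therefore

$$
E_2\ge\int d^3x\,\Big[c_0|\nabla Y|^2-C|a||Y||\nabla Y|+(4\lambda-C)|a|^2|Y|^2\Big],\tag{31}
$$

where $C$ depends on $\Lambda$, $N$, $N_c$ and the $c_i$, but not on $\lambda$.

For $4\lambda\ge C+C^2/(2c_0)$ we obtain $E_2\ge\frac12c_0\int|\nabla Y|^2$. *The scalar partners then add no negative or zero mode to any Skyrmion that obeys the bound $\Lambda$.* This completes (b).

## VII. Elimination of the Auxiliary Fields

When $D^2$ acts on $p_{\beta\dot\alpha}\Phi$ in the first term of (9), it produces the coupling $\bar\psi\psi\bar F\partial F$ found in [6]. Its coefficient is given there as $\kappa-\bar\kappa$. By (13) it must be $\chi$, so the Skyrme terms contain it as well. No total derivative removes this coupling, but a finite redefinition of $F$ does.

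Let $f$ denote the real components of $F$. We leave aside $\int_5H$, which does not contain $f$. Each of our Lagrangians has the form ${\cal L}_B(\varphi,\partial\varphi,f)+{\cal L}_F$, where every term of ${\cal L}_F$ contains fermions. Since ${\cal L}_B$ has no term linear in $f$,

$$
\frac{\partial{\cal L}_B}{\partial f}={\cal H}f,\qquad {\cal H}=\int_0^1dt\,\frac{\partial^2{\cal L}_B}{\partial f^2}(\varphi,\partial\varphi,tf).\tag{32}
$$

Let ${\cal O}$ be the open set of $(\varphi,\partial\varphi,f)$ for which ${\cal H}(\varphi,\partial\varphi,tf)$ is invertible for all $0\le t\le1$. It contains every point with $\partial\varphi=f=0$. For the action (27) it is the set $\det M\ne0$, with $f$ arbitrary. With the above choice of $\rho$, eq. (28) gives $M\ge G>0$ on every static configuration, however large its gradients.

By a *monomial* we mean a smooth function on ${\cal O}$ times a product of factors

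$$
\partial^j\psi,\ \partial^j\bar\psi\quad(j\ge0),\qquad \partial^jf,\ \partial^{j+1}\varphi\quad(j\ge1).
$$

Each factor is given weight $j$. Let $w$ be the total weight of a monomial and $n$ its number of fermion factors. A spacetime derivative raises $w$ by at most one.

Since ${\cal L}_F$ has finitely many terms, there is an integer $\ell$ such that all of them satisfy $w\le\ell n$. Let ${\cal A}$ be the algebra spanned by all monomials with this property.

The essential fact is that *the fermion degree is bounded on ${\cal A}$.* Only $\nu=4(N^2-1)\binom{\ell+4}{4}$ distinct fermion factors have weight at most $\ell$, and none can be repeated. A nonzero monomial in ${\cal A}$ therefore satisfies $(\ell+1)(n-\nu)\le w\le\ell n$, which gives

$$
n\le(\ell+1)\nu .\tag{33}
$$

Comparisons of weight and degree of this kind go back to Levi's work in differential algebra [18].

Consider a substitution $f\to f+\xi$, where $\xi\in{\cal A}$ is even and each of its terms contains fermions. The terms of $\partial^j\xi$ satisfy $w\le\ell n+j$, and they replace a factor of weight $j$. The substitution therefore preserves ${\cal A}$, and all its Taylor expansions terminate by (33).

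Its inverse $f\to f+\eta$ is of the same kind. Indeed, each iteration of $\eta=-\xi[f+\eta]$ fixes at least one more fermion degree, so the iteration stops.

Now suppose that the Lagrangian has been brought to the form

$$
{\cal L}\simeq{\cal L}_B+{\cal L}_\psi+{\cal R},
$$

where ${\cal L}_\psi\in{\cal A}$ is independent of $f$ and ${\cal R}\in{\cal A}$ begins at fermion degree $n$. This holds at the start, with ${\cal L}_\psi=0$ and $n=2$. Let ${\cal R}_n$ be the part of degree $n$. Then

$$
{\cal R}_n\simeq{\cal R}_n\big|_{f=0}+f\cdot r,\qquad r=\int_0^1dt\,\frac{\delta{\cal R}_n}{\delta f}[tf].\tag{34}
$$

Removing a factor $\partial^jf$ lowers the weight by $j$, and the accompanying integrations by parts raise it by at most $j$. Hence $r\in{\cal A}$.

Move ${\cal R}_n|_{f=0}$ into ${\cal L}_\psi$, and substitute $f\to f-{\cal H}^{-1}r$. By (32), ${\cal L}_B$ changes by $-f\cdot r$ plus terms of degree at least $2n$. The change in ${\cal R}$ also has degree at least $2n$. The new remainder thus lies in ${\cal A}$ and begins above degree $n$. By (33) it vanishes after finitely many steps.

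We have constructed a new auxiliary field $F'$ for which

$$
S=S_B[\varphi,F']+\int d^4x\,{\cal L}_\psi[\varphi,\psi],\tag{35}
$$

where $S_B$ is the original bosonic action. Both the change of variables and its inverse contain finitely many derivatives, and no expansion in a coupling has been made. Each step respects the Lorentz and chiral symmetries. Supersymmetry still closes off shell, since we have only changed variables.

This proves (c). *On ${\cal O}$ the auxiliary field equation is algebraic with all fermions present, and its only solution is $F'=0$.* In particular, a nonzero WZNW term does not force the auxiliary field to propagate. This is compatible with the obstruction in [6], where only the addition of total derivatives was allowed.

## VIII. Conclusion

The action (23) extends the pion actions considered in [1] with half as many fields, and it contains their solutions as well as their Lagrangians. The action (27) does the same for the Skyrme family while keeping the kinetic term and a bosonic sector quadratic in time derivatives. Both use the description of four-derivative terms by a $\partial\bar\partial$-closed $(2,2)$-form. In both, the auxiliary fields can be eliminated exactly.

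These results are classical, and they do not cover quark masses, gauge fields or pion terms with second derivatives. The decoupling (35) is established only on ${\cal O}$; in (28) the matrix $M$ can degenerate at large velocities. The statements about the Hamiltonian refer to the bosonic sector, and ${\cal L}_\psi$ may contain higher derivatives. For $N_c\ne0$ we have proved positivity of the energy only when $c_2>0$, although $c_2$ may be arbitrarily small.

## References

[1] S. J. Gates, Jr., M. T. Grisaru, M. E. Knutt-Wehlau, M. Roček and O. A. Soloviev, Phys. Lett. B396 (1997) 167, hep-th/9612196.

[2] J. Gasser and H. Leutwyler, Nucl. Phys. B250 (1985) 465.

[3] J. Wess and B. Zumino, Phys. Lett. B37 (1971) 95; E. Witten, Nucl. Phys. B223 (1983) 422.

[4] D. Nemeschansky and R. Rohm, Nucl. Phys. B249 (1985) 157.

[5] S. J. Gates, Jr., M. T. Grisaru and S. Penati, Phys. Lett. B481 (2000) 397; S. J. Gates, Jr., M. T. Grisaru, M. E. Knutt and S. Penati, hep-ph/0012301.

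[6] M. Nitta, "A note on supersymmetric WZW term in four dimensions", hep-th/0101166.

[7] J. Khoury, J.-L. Lehners and B. A. Ovrut, Phys. Rev. D83 (2011) 125031, arXiv:1012.3748.

[8] M. Nitta and S. Sasaki, "Higher derivative corrections to manifestly supersymmetric nonlinear realizations", arXiv:1408.4210.

[9] S. B. Gudnason, M. Nitta and S. Sasaki, "A supersymmetric Skyrme model", arXiv:1512.07557; "Topological solitons in the supersymmetric Skyrme model", arXiv:1608.03526.

[10] O. Lacombe, L. Paoloni and F. G. Pedro, "Higher-derivative supersymmetric effective field theories", arXiv:2409.08984.

[11] E. A. Bergshoeff, R. I. Nepomechie and H. J. Schnitzer, Nucl. Phys. B249 (1985) 93.

[12] J. M. Queiruga, "Skyrme-like models and supersymmetry in 3+1 dimensions", arXiv:1508.06692.

[13] M. Schweitzer, "Autour de la cohomologie de Bott-Chern", arXiv:0709.3528.

[14] C. M. Hull and E. Witten, Phys. Lett. B160 (1985) 398.

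[15] R. Bott and S. S. Chern, Acta Math. 114 (1965) 71.

[16] H. Weyl, *The Classical Groups*, Princeton University Press (1939).

[17] L. D. Faddeev, Lett. Math. Phys. 1 (1976) 289.

[18] H. Levi, Trans. Amer. Math. Soc. 51 (1942) 532.
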